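# Quantized anomalous Floquet pumping at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic driving can produce chiral edge transport around a bulk with vanishing Chern numbers. An adiabatic drive of the honeycomb lattice was recently shown to realize such an anomalous Floquet phase, but its quantization was derived only for noninteracting particles. Here we prove quantization for the interacting system. At any Hubbard interaction, and for disorder within an explicit window, each adiabatic sweep exchanges the complete many-body states of two sites. We then show that one additional potential pulse per cycle protects the resulting pump against every weak, short-range, number-conserving perturbation, including residual tunneling and nonadiabatic errors. For an error $\epsilon$ per cycle, both the accuracy and the lifetime of the quantization are stretched exponential in $1/\epsilon$ in clean or discretely disordered lattices. For continuous disorder they are superpolynomial, in samples of polynomial size. The interior may be in any state, and many-body localization is not assumed. If the edges are refilled periodically, the quantization holds for all times.

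Driven two-dimensional lattices can support chiral edge modes even when all Chern numbers vanish [1,2]. If disorder localizes the bulk, a sample with one edge filled and the other empty pumps an integer charge per period [3]. Signatures of this anomalous Floquet-Anderson insulator have now been reported for nearly noninteracting atoms [4].

The interacting case is less settled. Circuits of exact swap gates provide solvable models [5,6], but their stability has been argued from many-body localization [5,7], which is itself in doubt in two dimensions [8]. With Hubbard interactions, a near-resonant drive permutes Fock states at special parameter values, and disorder has been argued to stabilize the dynamics nearby [9]. A recent dynamical mean-field study of a driven Falicov-Kimball model coupled to a bath finds that interactions destroy the quantization of the pumped charge [10].

Adiabatic pumps offer a different starting point. Their single-particle relation to anomalous Floquet insulators was discussed in Ref. [11]. Asteria et al. [12] introduced and implemented a six-step adiabatic protocol on the honeycomb lattice, with winding numbers $W_0=W_\pi=2$. They observed about 30% of the ideal micromotion area at strong mean-field interactions, and found numerically that single particles tolerate strong disorder. Whether the interacting system has a quantized response, and for how long, remained open.

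We answer both questions for Hubbard models. The tools are the adiabatic theorem [13] and the normal-form method of rigorous prethermalization [14–16]. The main text states the results and the Methods contain the proofs.

## An interacting 2D charge pump

We consider a honeycomb cylinder with zigzag edges, drawn as a brick wall. Its sites are $r=(x,y)$, with $x$ taken modulo an even number $L_x$ and $1\le y\le L_y$. All horizontal bonds are present, and $(x,y)$ is joined to $(x,y+1)$ when $x+y$ is even. With $\hbar=1$,

$$
H_0(t)=-\sum_{i=1}^3J_i(t)\sum_{\langle rr'\rangle_i,\sigma}\big(c^\dagger_{r\sigma}c_{r'\sigma}+{\rm h.c.}\big)+\sum_{r,\sigma}\Big[V_r\pm\frac{g_\sigma\Delta(t)}2\Big]n_{r\sigma}+\frac U2\sum_rn_r(n_r-1).\tag{1}
$$

Here $i$ labels the three bond directions, the sign distinguishes the A and B sublattices, and $|V_r|\le V_D$. We write $q$ for the maximal occupation of a site and treat two species:

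- Spin-1/2 fermions, with $q=2$ and a spin-dependent offset, $g_\uparrow=1$ and $0<g_\downarrow<1$.
- Spinless bosons, with $g=1$ and the occupation cut off at an arbitrary $q$.

A cycle begins with a hold of length $t_0$, during which all $J_i$ vanish. Six sweeps of length $\tau$ follow, so the period is $T=t_0+6\tau$. One coupling is active in each sweep, in the order $1,2,3,1,2,3$. It starts and ends at zero and is positive in between, while $\Delta$ passes from $\pm\Delta_{\max}$ to $\mp\Delta_{\max}$. The profiles are fixed smooth functions of $t/\tau$. This is the protocol of Ref. [12] in the limit of decoupled double wells.

The only condition on the parameters is that the sweeps end away from resonance:

$$
\big|\,g_\sigma\Delta_{\max}-j|U|\,\big|>2V_D\qquad\text{for all }\sigma\text{ and }j=0,\dots,q-1.\tag{2}
$$

**Theorem 1.** *Under condition (2), a sweep acts on the full Fock space of each active double well as*

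$$
G={\rm SWAP}\;e^{-i\theta}e^{-i\xi},\qquad\|\xi\|\le\eta(\tau).\tag{3}
$$

*Here SWAP exchanges the two sites, $\theta$ is real and diagonal in the occupation basis, and $\xi$ is Hermitian and conserves atom number. Uniformly in the disorder, $\eta=O(1/\tau)$. If all derivatives of the profiles vanish at the ends of a sweep, then $\eta=O(\tau^{-p})$ for every $p$.*

Without disorder, condition (2) excludes only finitely many values of $\Delta_{\max}$. The interaction may therefore have either sign and exceed both $J$ and $\Delta_{\max}$ by any factor, although the required $\tau$ depends on it. For bosons without a cutoff, the theorem applies to a double well holding $N$ atoms by setting $q=N$.

Bias sweeps already serve as swap gates for pairs of fermions, where a nonzero $U$ changes the exchange angle [17]. In Eq. (3), $U$ affects only the diagonal phases and the size of the error.

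For a single boson, condition (2) reduces to $V_D<\Delta_{\max}/2$. This threshold is sharp: a double well with $|V_A-V_B|>\Delta_{\max}$ keeps its level order, and the atom does not move. It is consistent with the loss of transmission near $V_D\approx0.6\Delta_{\max}$ found numerically in Ref. [12].

In the adiabatic limit, the content of every bulk site circles one hexagon per cycle. A cloud prepared on one sublattice then encloses exactly one unit-cell area, at any $U$ allowed by (2). Along the lower edge, the contents of two sites pass any given point in each cycle. We label the bonds so that this motion is along $+x$.

Our observable is $Q_m$, the charge transported in $m$ cycles through the cut between columns $x=0$ and $x=1$. For a full lower edge and an empty upper edge, its ideal value is $2qm$. This is the many-body form of the winding number 2.

## Robustness to residual tunneling and disorder

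We now add a general $T$-periodic, piecewise continuous perturbation

$$
H_1(t)=\sum_Sh_S(t),\qquad\|h_S(t)\|\le\lambda .
$$

The sum runs over connected sets of at most $r_0$ sites, and each term conserves total atom number. This covers tunneling on inactive bonds, longer-range tunneling, interactions between sites, spin flips and weak additional disorder. Let $F$ be the Floquet operator, and let $\epsilon$ be any number with $\eta+\lambda T\le\epsilon$.

For a full lower edge and an empty upper edge, a direct estimate gives

$$
|\langle Q_m\rangle-2qm|\le C\epsilon\,m\,(L_y+m).\tag{4}
$$

If $H_1=0$, this already proves quantization to all orders in $1/\tau$ for profiles that are flat at their ends. At fixed $H_1$, however, it gives no information beyond $m\sim1/\epsilon$. The bulk really can conduct on this scale. With perfect sweeps and no disorder, tunneling within one sublattice during the hold makes a single atom spread ballistically.

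To stop this transport we add a *phase mask*. Let $L_x,L_y\ge4\ell$ be multiples of $2\ell$, and divide the lattice into $\ell\times\ell$ blocks, with the cut on a block boundary. Give each block one of four colors according to the parities of its two block coordinates. During the hold, apply the potential $\varphi_c/t_0$ to all sites of color $c$. The mask is off during the sweeps and does not affect Theorem 1.

**Theorem 2.** *Assume (2), fix $0<\mu<1$, and suppose that either*

*(a) the $V_r$ take finitely many values, as in the clean lattice, or*

*(b) the $V_r$ are arbitrary in $[-V_D,V_D]$ and $L_xL_y\le\epsilon^{-1/4}$.*

*There are positive constants $\epsilon_0,\ell_0,c,C,\gamma$, depending only on the species, $q$, $r_0$, $\mu$ and, in case (a), the number of values, with the following property. Let $\epsilon\le\epsilon_0$ and $\ell\ge\ell_0$, and set*

$$
\delta=e^{-\ell}+\begin{cases}\exp(-c\,\epsilon^{-\gamma})&\text{in case (a)},\\ \exp(-c\ln^2\epsilon)&\text{in case (b)}.\end{cases}\tag{5}
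$$

*Then the following hold for all $m$, for a set of masks $\varphi\in[0,2\pi)^4$ that has relative measure at least $1-\mu$ and does not depend on $H_1$.*

*(i) The atom number $N_\Omega$ of each block $\Omega$ not touching an edge obeys*

$$
\|F^{-m}N_\Omega F^m-N_\Omega\|\le C\ell\,(\epsilon^\gamma+m\delta).\tag{6}
$$

*(ii) If the lowest $2\ell$ rows are initially full and the highest $2\ell$ rows are empty, then for any state of the remaining rows*

$$
|\langle Q_m\rangle-2qm|\le CL_y\big(\epsilon^\gamma+L_x^2m^2\delta\big).\tag{7}
$$

The bulk is thus insulating while the pump runs. The first error term in Eq. (7) does not grow with $m$. For $L_x\sqrt\delta\le1$ and $m_0=\lceil1/(L_x\sqrt\delta)\rceil$, we obtain

$$
\Big|\frac{\langle Q_{m_0}\rangle}{m_0}-2q\Big|\le CL_xL_y\sqrt\delta .\tag{8}
$$

In case (a), with $\ell\ge\epsilon^{-\gamma}$ and a sample of size polynomial in $1/\epsilon$, the error is stretched-exponentially small and $m_0$ is stretched-exponentially large. In case (b), the choice $\ell\ge\ln^2\epsilon$ makes both superpolynomial. In either case the pumped charge per cycle has no correction at any finite order in $\epsilon$.

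Statement (ii) allows any interior state, so it can be applied repeatedly.

**Corollary.** *If the $2\ell$ rows at each edge are reset to full and empty every $m_0$ cycles, the mean charge per cycle obeys the bound (8) in every interval between resets, for all times.*

The mechanism is a detuning. Moving an atom between neighboring blocks changes the phase accumulated per cycle. For most masks, no rearrangement of a moderate number of nearby atoms can compensate this change, however strong the on-site interaction. The edge motion belongs to the unperturbed drive and is not blocked.

## Discussion

We have shown that the adiabatic protocol of Ref. [12] is a quantized many-body pump at arbitrary Hubbard interaction, and that a phase mask makes it stable against generic weak perturbations. For the Fermi-Hubbard model, which needs no occupation cutoff, the pumped charge is four atoms per cycle. To our knowledge, this is the first proof that an interacting anomalous Floquet pump at finite density keeps its quantization for superpolynomial times under such perturbations.

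Earlier prethermalization theorems provide long-lived conserved charges [14–16]. The additional steps here are to make these charges local, to separate them from the chiral edge motion, and to show that the remaining current is a total time difference up to an error of order $\delta$. Heating inside a block is allowed and does not affect the result.

The theorems are asymptotic, and the constants and the exponent $\gamma$ are not optimized. One first chooses $\tau$ to make $\eta$ small, and $\lambda T$ must then be small too. The experiment of Ref. [12], with highly occupied tubes, appreciable residual tunneling and no mask, lies outside this regime. Removing the cutoff for bosons in Theorem 2, and the size restriction in case (b), remain open problems.

## Methods

Constants $C$ may change from line to line. All operators conserve total atom number, so operators with disjoint supports commute for fermions as well.

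### A. Adiabatic swap of an interacting double well

We use the adiabatic theorem in the following form [13]. Let $\mathcal H(s)$, $0\le s\le1$, be a smooth family of Hermitian matrices with simple spectrum. Evolution under $\mathcal H(t/\tau)$ takes the $k$th eigenvector of $\mathcal H(0)$ to the $k$th eigenvector of $\mathcal H(1)$, up to a phase and an error $O(1/\tau)$. The error is $O(\tau^{-p})$ for all $p$ if all derivatives vanish at both ends. The constants depend only on the dimension, the smallest level spacing and bounds on the derivatives.

We apply this in each sector of fixed atom number per spin. Write $h=V_A-V_B$, so that $|h|\le2V_D$.

*The spectrum is simple for $J>0$.* For bosons, the Hamiltonian is tridiagonal in the basis $|n,N-n\rangle$, with nonzero off-diagonal entries. Its eigenvectors are determined by their first component, so no level is degenerate.

For fermions, the same argument covers all sectors except the one with one atom of each spin. Label its states by the positions of the up and down atoms, in the order AA, AB, BB, BA. Cyclically adjacent states are coupled by $-J$. With $e_\sigma=(g_\sigma\Delta+h)/2$, the diagonal entries are, up to a constant,

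$$
d_{1,3}=U\pm(e_\uparrow+e_\downarrow),\qquad d_{2,4}=\pm(e_\uparrow-e_\downarrow).
$$

An eigenvector $f$ of energy $\mathcal E$ satisfies

$$
(d_1-\mathcal E)f_1=(d_3-\mathcal E)f_3=J(f_2+f_4),\qquad(d_2-\mathcal E)f_2=(d_4-\mathcal E)f_4=J(f_1+f_3).
$$

If $\mathcal E$ is degenerate, some eigenvector has $f_1=0$. Then $f_4=-f_2\ne0$, which forces $2\mathcal E=d_2+d_4=0$. An eigenvector with $f_2=0$ likewise forces $2\mathcal E=d_1+d_3=2U$. The spectrum is therefore simple for $U\neq0$. For $U=0$ the spins evolve independently, and we apply the argument to each spin separately.

*The spectrum is simple at the endpoints.* At $J=0$, the bosonic energy differences are

$$
(n-n')\,[\Delta+h+U(n+n'-N)],\qquad|n+n'-N|\le q-1\quad(n\ne n').
$$

Up to sign, the fermionic differences are $2e_\sigma$, $2e_\sigma\pm U$, $2(e_\uparrow+e_\downarrow)$ and $(g_\uparrow-g_\downarrow)\Delta$. By (2), none of these vanishes for $\Delta=\pm\Delta_{\max}$ and $|h|\le2V_D$. In particular, the level order at each endpoint is independent of $h$.

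*The sweep exchanges the sites.* For single-site Fock states $u,u'$, reflection of the double well gives

$$
\mathcal E(u',u;-\Delta,h)=\mathcal E(u,u';\Delta,-h).
$$

The order at $-h$ equals the order at $h$. Hence $|u',u\rangle$ has the same rank at the end of the sweep as $|u,u'\rangle$ has at its beginning.

By compactness, the level spacing is bounded below uniformly in $s$ and $h$. The adiabatic theorem shows that ${\rm SWAP}^\dagger G$ differs from a diagonal unitary $e^{-i\theta}$ by the stated error. Taking the logarithm of $e^{i\theta}\,{\rm SWAP}^\dagger G$ proves Theorem 1. ∎

### B. Edge flow and factorization of the Floquet operator

**Worldlines.** Let $\mathbf b_1,\mathbf b_2,\mathbf b_3$ be the bond vectors from A to B, in counterclockwise order. Under ideal swaps, the content of an A site moves by

$$
\mathbf b_1,\,-\mathbf b_2,\,\mathbf b_3,\,-\mathbf b_1,\,\mathbf b_2,\,-\mathbf b_3 .
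$$

The content of a B site moves by the negatives of these vectors. Both paths are clockwise hexagons, and every complete hexagon carries exactly one path of each type. The product $P$ of all swaps therefore only permutes sites within row 1 and within row $L_y$.

Let $w_r$ be the signed number of times the path starting at $r$ crosses the cut. It vanishes for closed hexagons.

Consider the part of the cut from the lower edge to the center of a hexagon at mid-height. Each swap across it sends one path in each direction, so the total signed crossing number is zero. The two paths around the terminal hexagon contribute $-1$ each, and all other closed paths contribute zero. Paths from the upper edge do not reach this part. Applying the same reasoning to the whole cut as well, we find

$$
\sum_{r\in\text{row }1}w_r=2,\qquad\sum_{r\in\text{row }L_y}w_r=-2.\tag{9}
$$

Define $E=\sum_rw_rn_r$, which has norm at most $C$. Let $\Pi_0$ project onto states with row 1 full and row $L_y$ empty. Then $E\Pi_0=2q\Pi_0$, and $P$ acts as a phase on the range of $\Pi_0$.

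**Counting the charge.** Let $N_+$ count the atoms in columns $1,\dots,L_x/2$. Call a connected set *crossing* if it meets both column 0 and column 1. We insert a flux $\alpha$ by replacing every Hamiltonian term $O$ with crossing support by $e^{-i\alpha N_+}Oe^{i\alpha N_+}$.

The current through the cut is $\partial_\alpha H$. Duhamel's formula gives, at $\alpha=0$,

$$
Q_1=iF^\dagger\partial_\alpha F,\qquad Q_m=\sum_{j=0}^{m-1}F^{-j}Q_1F^j.\tag{10}
$$

Within a crossing set of at most $\ell$ sites, any connected subset that is not crossing lies on one side of the cut, and operators on it commute with $N_+$. On such a set, flux insertion is therefore a single conjugation and respects products.

**Factorization.** We pass to the interaction picture of $H_0$, including the mask, and insert Eq. (3) for every gate. We then move all factors $e^{-i\xi}$ to the right of the ideal gates, and all swaps to the left of the diagonal phases. This yields

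$$
F(\alpha)=Pe^{-i\alpha E}F_b(\alpha),\qquad F_b(\alpha)=e^{-i\Phi}F_I(\alpha),\qquad\Phi=\Phi_0+\sum_c\varphi_cN_c.\tag{11}
$$

Here $N_c$ counts atoms on color $c$. The operator $\Phi_0$ collects the phases $\theta$ and those from the hold and from unpaired edge sites. Its terms are diagonal, act on at most two sites a bounded distance apart, and have bounded number per site. They do not depend on $\varphi$, $\alpha$ or $H_1$. In case (a), their eigenvalues come from a set of $K$ numbers, with $K$ bounded in terms of $q$ and the number of disorder values.

The unitary $F_I$ is generated by the conjugated terms $\xi$ and $h_S(t)$. Conjugation by at most six layers of gates preserves norms and enlarges supports by a bounded amount. After rescaling time to $s\in[0,1]$, the generator $H_I(s)$ thus has bounded range and terms of norm at most $C\epsilon$. Consequently, $F_b$ is the evolution over one period of

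$$
\Phi+R_0(s),\qquad R_0(s)=e^{-i\Phi s}H_I(s)e^{i\Phi s},\tag{12}
$$

with $R_0$ extended periodically. Equation (12) contains no edge motion, so it can be treated perturbatively on the entire cylinder.

Equations (10) and (11) give

$$
Q_1=F_b^\dagger EF_b+iF_b^\dagger\partial_\alpha F_b.\tag{13}
$$

The second term has norm at most $CL_y\epsilon$. Also $\|F_b^\dagger n_rF_b-n_r\|\le C\epsilon$, so after $j$ cycles each edge occupation is within $Cj\epsilon$ of its initial value. This proves Eq. (4).

### C. Local norms

We write extensive operators as $O=\sum_SO_S(s,\alpha)$, with $S$ connected, and define

$$
|O_S|=\sup_{s,\alpha}\big(\|O_S\|+\|\partial_\alpha O_S\|\big),\qquad\|O\|_\kappa=\max_r\sum_{S\ni r}e^{\kappa|S|}|O_S| .
$$

This is the norm of Ref. [14] with a flux derivative included. It satisfies $|OO'|\le|O||O'|$. The commutator of terms on overlapping sets is assigned to their union.

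Summing over overlaps and using $ne^{-\beta n}\le1/(e\beta)$ gives, for $0<\beta\le\kappa$,

$$
\|[X,O]\|_{\kappa-\beta}\le\frac4{e\beta}\|X\|_\kappa\|O\|_\kappa .
$$

We apply this $k$ times with loss $\beta/k$ and use $k^k\le e^kk!$:

$$
\frac1{k!}\big\|[X_1,\dots[X_k,O]\dots]\big\|_{\kappa-\beta}\le\|O\|_\kappa\prod_{i=1}^k\frac{4\|X_i\|_\kappa}\beta .\tag{14}
$$

We call $O$ *admissible* if its terms have three properties:

1. $O_S$ commutes with every term of $\Phi_0$ whose support is not contained in $S$. This is the strong-support condition of Ref. [15].
2. If $S$ is not crossing, $O_S$ is independent of $\alpha$.
3. If $S$ is crossing and $|S|\le\ell$, then $O_S(s,\alpha)=e^{-i\alpha N_+}O_S(s,0)e^{i\alpha N_+}$.

Commutators preserve these properties. So does evolution under $\Phi_0$ or $N_c$, because all diagonal operators commute. By property 1, this evolution does not enlarge $S$.

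We enlarge each support in $H_I$ to a connected set that includes all overlapping terms of $\Phi_0$. Then $R_0$ is admissible, with supports of size at most a constant $r_1\le\ell_0$, and

$$
\|R_0\|_\kappa\le C\epsilon\,e^{\kappa r_1}.\tag{15}
$$

### D. Nonresonant masks

Let $\Phi_{0,S}$ be the sum of the terms of $\Phi_0$ contained in $S$. Let $\mathcal F_n$ be the set of its eigenvalue differences, collected over all connected $S$ with $|S|=n$. An admissible term on such a set decomposes as $O_S=\sum_{\nu,\mathbf k}O_S^{\nu,\mathbf k}$, where

$$
[\Phi_0,O_S^{\nu,\mathbf k}]=\nu\,O_S^{\nu,\mathbf k},\qquad[N_c,O_S^{\nu,\mathbf k}]=k_c\,O_S^{\nu,\mathbf k}.
$$

Here $\nu\in\mathcal F_n$, $\mathbf k\in\mathbb Z^4$ and $|k_c|\le qn$. There are at most $M_n=|\mathcal F_n|(2qn+1)^4$ components. Each is a Fourier average of conjugates of $O_S$ under $\Phi_0$ and the $N_c$. It is therefore admissible and has norm at most $|O_S|$.

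For $\mathbf k\ne0$ and uniformly random $\varphi$, the angle $\omega=\nu+\mathbf k\cdot\varphi$ is uniform modulo $2\pi$. The probability that $|1-e^{-i\omega}|<t$ is then at most $t/2$. By a union bound, all masks outside a set of relative measure $\mu\pi^2/12<\mu$ satisfy

$$
|1-e^{-i\omega}|\ge\frac\mu{n^2M_n}\tag{16}
$$

for all $n$ and all the above $(\nu,\mathbf k)$ with $\mathbf k\ne0$. We fix such a mask.

For a periodic, Hermitian, admissible $R$, let $\bar R$ be its $\mathbf k=0$ part. It is an average over color rotations, so $\|\bar R\|_\kappa\le\|R\|_\kappa$. Define

$$
X_S(s)=\sum_{\nu,\,\mathbf k\ne0}\frac1{1-e^{-i\omega}}\int_{s-1}^se^{-i\omega(s-s')}R_S^{\nu,\mathbf k}(s')\,ds' .
$$

Then $X$ is periodic, Hermitian and admissible. Differentiation and Eq. (16) give

$$
\partial_sX+i[\Phi,X]=R-\bar R,\qquad\|X\|_{\kappa-\beta}\le b\|R\|_\kappa,\qquad b=\frac1\mu\sup_nn^2M_n^2e^{-\beta n}.\tag{17}
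$$

The magnitude of $\Phi_0$ does not enter. This is why the constants in Theorem 2 are independent of $U$.

### E. Normal form

Suppose the generator is $\Phi+Z_j+R_j$, where every term of $Z_j$ commutes with all $N_c$. We start from $Z_0=0$. Let $X_j$ solve Eq. (17) for $R_j$, and transform states by $e^{iX_j(s)}$. The new generator is $\Phi+Z_{j+1}+R_{j+1}$, with $Z_{j+1}=Z_j+\bar R_j$ and

$$
R_{j+1}=(e^{i\,{\rm ad}X_j}-1)(Z_j+R_j)-\int_0^1(e^{iu\,{\rm ad}X_j}-1)(R_j-\bar R_j)\,du .
$$

Set $\kappa_j=\kappa_0-2j\beta$, $v=\|R_0\|_{\kappa_0}$ and $\rho=40bv/\beta$. If $\rho\le1/2$, then as long as $\kappa_j\ge2$,

$$
\|R_j\|_{\kappa_j}\le\rho^jv,\qquad\|Z_j\|_{\kappa_j}\le2v.\tag{18}
$$

For the induction step, Eq. (17) gives $x_j:=4\|X_j\|_{\kappa_j-\beta}/\beta\le\rho^{j+1}/10$. Summing Eq. (14) then gives

$$
\|R_{j+1}\|_{\kappa_{j+1}}\le2x_j(2v+v+2v)\le\rho^{j+1}v .
$$

The bound on $Z_j$ follows from a geometric series. We stop after $n_*$ steps and write $a=\sum_j\|X_j\|_2\le2bv=\rho\beta/20$.

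*Case (a).* Each element of $\mathcal F_n$ is an integer combination of $K$ fixed numbers with coefficients bounded by $Cn$. Hence $M_n\le(Cn)^{K+4}$ and $b\le C\beta^{-2K-10}$. Choose

$$
\kappa_0=4,\qquad\beta=1/n_*,\qquad n_*=\lfloor c'\epsilon^{-\gamma}\rfloor,\qquad\gamma=\frac1{2K+11}.
$$

For small $c'$ we have $\rho\le C\epsilon n_*^{2K+11}\le1/2$. Thus $\rho^{n_*}\le\exp(-c\epsilon^{-\gamma})$ and $a\le C\epsilon^\gamma$.

*Case (b).* There are at most $L_xL_y(3e)^n$ connected sets of size $n$, each with at most $e^{Cn}$ eigenvalue differences. Hence $M_n\le L_xL_ye^{C_1n}$. Choose

$$
\beta=2C_1+1,\qquad\kappa_0=\frac{\ln(1/\epsilon)}{4r_1},\qquad n_*=\Big\lfloor\frac{\kappa_0-2}{2\beta}\Big\rfloor .
$$

Then $b\le C\epsilon^{-1/2}$, and Eq. (15) gives $v\le C\epsilon^{3/4}$. Thus $\rho$ and $a$ are at most $C\epsilon^{1/4}$, and $\rho^{n_*}\le\exp(-c\ln^2\epsilon)$. Here we set $\gamma=1/4$.

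In both cases we take $\epsilon_0$ small enough that $\rho\le1/2$, $a\le1/8$ and $2v\le1$. We move the terms of $Z_{n_*}$ with $|S|>\ell$ into the remainder. Their norm $\|\cdot\|_1$ is at most $e^{-\ell}$. With $Y=e^{iX_{n_*-1}(0)}\cdots e^{iX_0(0)}$, the result is

$$
F_b=Y^\dagger F_*Y,\qquad F_*\text{ generated by }\Phi+Z+R,\qquad\|R\|_1\le\delta.\tag{19}
$$

A connected set of at most $\ell$ sites meets at most one block of each color. Every term of $Z$ therefore conserves the atom number of each block separately. In particular it commutes with $N_+$, so admissibility implies that $Z$ is independent of $\alpha$.

Each crossing set contains one of the $L_y$ sites of column 1. Duhamel's formula now gives

$$
\|\partial_\alpha F_*\|\le L_y\delta,\qquad\|\partial_\alpha Y\|\le L_ya.\tag{20}
$$

### F. Conservation of block charges

From here on, all operators are evaluated at $\alpha=0$. Let $O$ be a sum of site occupations with coefficients of modulus at most one. We expand $Y^\dagger OY-O$, or $YOY^\dagger-O$, in nested commutators. Equation (14) and the multinomial theorem bound the norm $\|\cdot\|_1$ of either expansion by

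$$
\sum_{k\ge1}(4a)^k\|O\|_2\le Ca.\tag{21}
$$

Each term of these expansions *annihilates every state in which its support $S$ is completely full or completely empty*. Indeed, number-conserving operators on $S$ act on such states as scalars, so their commutators vanish there.

Let $\Omega$ be a union of blocks that contains each outermost row of blocks either entirely or not at all. Let $\partial\Omega$ be the set of its sites with a neighbor outside, and put $\tilde N_\Omega=Y^\dagger N_\Omega Y$.

Only terms of $R$ that meet both $\Omega$ and its complement can change $N_\Omega$. Equation (19) therefore gives

$$
\|F_b^\dagger\tilde N_\Omega F_b-\tilde N_\Omega\|\le C|\partial\Omega|\delta .
$$

Every nonzero term of $\tilde N_\Omega-N_\Omega$ also meets both $\Omega$ and its complement, since this is true of its innermost commutator. By Eq. (21),

$$
\|\tilde N_\Omega-N_\Omega\|\le Ca|\partial\Omega|.\tag{22}
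$$

Such a term with $|S|\le\ell$ cannot reach row 1 or row $L_y$, so it commutes with $P$. The remaining terms have total norm at most $C|\partial\Omega|e^{-\ell}$, and $N_\Omega$ itself commutes with $P$. Since $F=PF_b$, we conclude that

$$
\|F^\dagger\tilde N_\Omega F-\tilde N_\Omega\|\le C|\partial\Omega|\delta.\tag{23}
$$

Iterating Eq. (23) and using Eq. (22) proves statement (i).

### G. Quantization of the pumped charge

By convexity it suffices to treat a pure initial state $\psi_0$. Write $\psi_j=F^j\psi_0$.

**The edges stay full and empty.** Let $D$ count the holes in the lowest $\ell$ rows plus the atoms in the highest $\ell$ rows. Let $\Pi$ project onto $D=0$.

The terms of $Y^\dagger DY-D$ with $|S|\le\ell$ lie within the outer $2\ell$ rows and annihilate $\psi_0$. Hence $\|Y^\dagger DY\psi_0\|\le CL_x\delta$. Equation (23) and the integer spectrum of $D$ then give

$$
\|(1-\Pi)Y\psi_j\|\le\|DY\psi_j\|\le CL_x(j+1)\delta .
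$$

Next let $D_0$ count the holes in row 1 plus the atoms in row $L_y$. The terms of $YD_0Y^\dagger-D_0$ with $|S|\le\ell$ lie within the outer $\ell$ rows, so $\|YD_0Y^\dagger\Pi\|\le CL_x\delta$. Using $\|D_0\|\le2qL_x$, we obtain

$$
\|(1-\Pi_0)\psi_j\|\le\|D_0\psi_j\|=\|(YD_0Y^\dagger)Y\psi_j\|\le z_j:=CL_x^2(j+1)\delta.\tag{24}
$$

**The bulk current telescopes.** Define $\Xi=iY^\dagger\partial_\alpha Y$, which has norm at most $L_ya$. Differentiating $F_b=Y^\dagger F_*Y$ and using Eqs. (13) and (20) gives

$$
Q_1=F_b^\dagger EF_b+\Xi-F_b^\dagger\,\Xi\,F_b+O(L_y\delta)\tag{25}
$$

in operator norm.

The vector $F_b\psi_j=P^\dagger\psi_{j+1}$ equals $\psi_{j+1}$ up to a phase and an error $2z_{j+1}$, because $P$ acts as a phase on the range of $\Pi_0$. Together with $E\Pi_0=2q\Pi_0$, this yields

$$
\langle\psi_j|Q_1|\psi_j\rangle=2q+\langle\psi_j|\Xi|\psi_j\rangle-\langle\psi_{j+1}|\Xi|\psi_{j+1}\rangle+O(L_yz_{j+1}).
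$$

We sum over $j=0,\dots,m-1$. The terms containing $\Xi$ cancel except at the two ends, where they contribute at most $2L_ya\le CL_y\epsilon^\gamma$. The errors add up to at most $CL_yL_x^2m^2\delta$. This is Eq. (7) and completes the proof of Theorem 2. ∎

## References

[1] T. Kitagawa, E. Berg, M. Rudner, and E. Demler, Phys. Rev. B **82**, 235114 (2010).

[2] M. S. Rudner, N. H. Lindner, E. Berg, and M. Levin, Phys. Rev. X **3**, 031005 (2013).

[3] P. Titum, E. Berg, M. S. Rudner, G. Refael, and N. H. Lindner, Phys. Rev. X **6**, 021013 (2016).

[4] J. Arceri, M. Hornung, D. Xie, C. Braun, and M. Aidelsburger, arXiv:2611.39385.

[5] H. C. Po, L. Fidkowski, T. Morimoto, A. C. Potter, and A. Vishwanath, Phys. Rev. X **6**, 041070 (2016).

[6] F. Harper and R. Roy, Phys. Rev. Lett. **118**, 115301 (2017).

[7] F. Nathan, D. Abanin, E. Berg, N. H. Lindner, and M. S. Rudner, Phys. Rev. B **99**, 195133 (2019).

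[8] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[9] M. Wampler and I. Klich, arXiv:2209.09180 and arXiv:2212.09678.

[10] A. Dutta, S. Roy Choudhury, T. Qin, and W. Hofstetter, arXiv:2606.25717.

[11] B. Lapierre, T. Neupert, and L. Trifunovic, arXiv:2102.06210.

[12] L. Asteria, M. N. Kosch, H. P. Zahn, J. Bracker, A. Eckardt, K. Sengstock, and C. Weitenberg, arXiv:2606.16942.

[13] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); J. E. Avron, R. Seiler, and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[14] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[15] D. V. Else, P. Fendley, J. Kemp, and C. Nayak, Phys. Rev. X **7**, 041062 (2017); W. De Roeck and V. Verreet, arXiv:1911.01998.

[16] D. V. Else, W. W. Ho, and P. T. Dumitrescu, Phys. Rev. X **10**, 021032 (2020); W. W. Ho and W. De Roeck, arXiv:2011.14583; M. Gallone and B. Langella, arXiv:2306.14022.

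[17] Y. Kiefer et al., arXiv:2507.22112; Z. Zhu et al., arXiv:2409.02984.
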